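\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Perc}{\mathrm{Perc}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{A short proof of the convergence of the\\ spread-out voter model percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $d\geq 3$, the voter model on $\Z^d$ with range $R$ has one extremal stationary measure $\mu_{\alpha,R}$ for each density $\alpha\in[0,1]$. Let $\alpha_c(R)$ be the density above which the sites in state $1$ percolate in the nearest-neighbor sense. R\'ath and Valesin proved that $\alpha_c(R)$ tends, as $R\to\infty$, to the critical probability of Bernoulli site percolation. We give a simpler proof of their theorem. In place of coalescing and annihilating random walks we use one differential inequality, obtained by smoothing the configuration with the heat kernel and invoking stationarity. The renormalization reduces to a one-line recursion for finite sets, and the only random walk estimate needed is an elementary bound on the largest transition probability.
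\end{abstract}

\section{Introduction}

Fix $d\geq 3$. For $R\in\N$, let $B_1(R)$ be the $\ell^1$-ball of radius $R$ around the origin of $\Z^d$, and put
\[
D(z,w)=\frac{\one\{0<|z-w|_1\leq R\}}{|B_1(R)|-1},\qquad z,w\in\Z^d.
\]
In the \emph{voter model} with range $R$, every site holds an opinion in $\{0,1\}$, and site $z$ adopts the opinion of site $w$ at rate $D(z,w)$. The generator thus acts on local functions $U:\{0,1\}^{\Z^d}\to\mathbb{R}$ by
\begin{equation}\label{eq:generator}
\cL U(\xi)=\sum_{z,w\in\Z^d}D(z,w)\,\big(U(\xi^{w\to z})-U(\xi)\big),
\end{equation}
where $\xi^{w\to z}$ equals $\xi(w)$ at $z$ and agrees with $\xi$ elsewhere.

The model goes back to \cite{CS73,HL75}, and the facts in this paragraph can be found in \cite[Chapter V]{Li85}. Started from the product Bernoulli($\alpha$) measure $\pi_\alpha$, the process converges in law to a stationary measure $\mu_{\alpha,R}$, and these are all the extremal stationary measures. They are translation invariant, ergodic and stochastically increasing in $\alpha$, and they satisfy
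\begin{equation}\label{eq:moments}
\mu_{\alpha,R}\big(\xi(0)=1\big)=\alpha,\qquad \lim_{|y|_1\to\infty}\Cov_{\mu_{\alpha,R}}\big(\xi(0),\xi(y)\big)=0.
\end{equation}

Call $x$ \emph{open} if $\xi(x)=1$, and let $\Perc$ be the event that the open sites contain an infinite nearest-neighbor cluster. Define
\[
\alpha_c(R)=\sup\{\alpha:\mu_{\alpha,R}(\Perc)=0\},\qquad p_c=\sup\{p:\pi_p(\Perc)=0\}.
\]
By monotonicity and ergodicity, $\mu_{\alpha,R}(\Perc)$ is $0$ for $\alpha<\alpha_c(R)$ and $1$ for $\alpha>\alpha_c(R)$. It is classical that $0<p_c<1$. R\'ath and Valesin showed in \cite{RV15} that $0<\alpha_c(R)<1$ if $d\geq5$ or if $R$ is large. In \cite{RV17} they went on to prove the following theorem, of which we give a new proof.

\begin{theorem}\label{thm:main}
For every $d\geq 3$,
\[
\lim_{R\to\infty}\alpha_c(R)=p_c.
\]
\end{theorem}

Although $\mu_{\alpha,R}$ converges weakly to $\pi_\alpha$, weak convergence does not control percolation. Stochastic comparison with non-degenerate product measures is not available either; see \cite[Section 1]{RV17} for both points. The strategy of \cite{RV17}, which we keep, is to compare $\mu_{\alpha,R}$ with $\pi_\alpha$ only on sparse sets, and to find such sets inside every long path. There the comparison comes from a coupling of independent, coalescing and annihilating random walks, together with a negative correlation inequality for annihilations from \cite{RV15}. The sparse sets come from three lemmas of \cite{Ra15} on embeddings of binary trees into nested sublattices, a scheme that originates in \cite{Sz12}. The two are linked by an off-diagonal Green function bound, uniform in $R$, which rests on \cite[Proposition 1.6]{HHS03}. As far as we know, this is the only proof of Theorem \ref{thm:main} in the literature. The method was later adapted to the contact process \cite{RV22} and to the voter model with stirring \cite{ASSV24}.

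We use none of these ingredients. Our main tool, Lemma \ref{lem:comparison}, compares $\mu_{\alpha,R}$ with $\pi_\alpha$ by a direct computation with \eqref{eq:generator}. It needs only stationarity, translation invariance and \eqref{eq:moments}. It is weaker than the bounds obtained by annihilation in \cite[Lemma 2.5]{RV17} and \cite[Section 3.1]{ASSV24}, but it suffices. Our sparse sets are built by repeatedly joining two of them at a prescribed distance. This is the binary tree idea of \cite{Sz12,Ra15}, with the sublattices and the annulus crossings removed. On these sets the Green function is controlled by the largest transition probability alone, because the walk moves at most $R$ per step. A single estimate, Proposition \ref{prop:rare}, then gives both halves of the theorem. The final coarse graining follows \cite{RV17} and takes the same classical inputs: planar duality and two facts about Bernoulli percolation, stated in \eqref{eq:sub} and \eqref{eq:super}.

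The proof of Lemma \ref{lem:comparison} borrows two known ideas. Heat kernel averages of the configuration are a standard tool for the voter model \cite{HL75,Li85,CDP00}, and differentiating a product along the heat flow is a standard route to Brascamp--Lieb inequalities \cite{CLL04,BCCT08}. An exponential moment bound for $\mu_{\alpha,R}$ in terms of the Green function was suggested in \cite{CCR08}.

\section{Notation and preliminary results}

\subsection{Notation for sets and configurations}

We write $|x|$ for the $\ell^\infty$-norm of $x\in\Z^d$, and diameters and distances refer to this norm. The ball and the sphere of radius $r$ around $x$ are $B(x,r)$ and $S(x,r)$, with $x$ omitted when it is the origin. A set is \emph{$*$-connected} if any two of its points are joined, within the set, by a path whose steps have $\ell^\infty$-norm one. For a finite set $A\subseteq\Z^d$, let $\cF_A$ be the collection of events determined by the restriction $\xi|_A$. Constants $C_1,C_2$ depend only on $d$.

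\subsection{Spread-out random walk}

The kernel $D$ is symmetric and stochastic. Let $p_t=e^{t(D-I)}$ be the transition kernel of the associated continuous-time walk, and let
\[
g_R(x,y)=\int_0^\infty p_t(x,y)\,dt=\sum_{k\geq0}D^k(x,y)
\]
be its Green function. The \emph{energy} of a finite set $A\subseteq\Z^d$ is
\[
\cE_R(A)=\sum_{x,y\in A,\;x\neq y}g_R(x,y).
\]
The next bound is standard; we include a proof for completeness.

\begin{lemma}\label{lem:walk}
For all $R\geq 2d$, $k\geq1$ and $x,y\in\Z^d$, we have $D^k(x,y)\leq C_1R^{-d}k^{-d/2}$.
\end{lemma}

\begin{proof}
Let $m=\lfloor R/(2d)\rfloor\geq R/(4d)$ and $Q=\{1,\dots,2m\}^d\subseteq B_1(R)\setminus\{0\}$. Let $(X_i)$ be the discrete-time walk with kernel $D$ started at $x$. Conditioning on $X_{k-1}$ gives
\[
D^k(x,y)\leq (2d/R)^d\,\mathbb{P}\big[X_{k-1}\in B(y,R)\big].
\]
Each step lies in $Q$ with probability $\rho\geq(6d)^{-d}$. A uniform point of $Q$ can be written as $V+m\sigma$, with $V$ and $\sigma$ independent and uniform on $\{1,\dots,m\}^d$ and $\{0,1\}^d$. Condition on which of the first $k-1$ steps lie in $Q$, say $J$ of them, on their $V$-parts, and on the other steps. Then $X_{k-1}$ is a constant plus $mZ$, where $Z$ has independent Binomial$(J,\frac12)$ coordinates. At most $(8d+1)^d$ values of $Z$ put $X_{k-1}$ in $B(y,R)$, and each has probability at most $(1+J)^{-d/2}$. Finally, $J$ is Binomial$(k-1,\rho)$, so Chernoff's bound gives
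\[
\mathbb{E}\big[(1+J)^{-d/2}\big]\leq e^{-\rho(k-1)/8}+\big(1+\rho(k-1)/2\big)^{-d/2}.
\]
The right-hand side is at most $k^{-d/2}$ times a constant depending only on $d$.
\end{proof}

\subsection{A comparison with the product measure}

\begin{lemma}\label{lem:comparison}
Let $\alpha\in(0,1)$ and $\delta>0$, and put $K=1/(\delta\min\{\alpha,1-\alpha\})$. For every $R\in\N$, every finite $A\subseteq\Z^d$ and every $F\in\cF_A$,
\begin{equation}\label{eq:comparison}
\mu_{\alpha,R}(F)\leq\pi_\alpha(F)\,\exp\big\{\delta|A|+K^2e^K\,\cE_R(A)\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\mu=\mu_{\alpha,R}$. By additivity we may assume that $F=\{\xi|_A=\eta\}$ for some $\eta\in\{0,1\}^A$. For $x\in A$ and $i\in\{0,1\}$, let
\[
f_x(i)=\delta+\frac{\one\{i=\eta(x)\}}{\pi_\alpha(\xi(x)=\eta(x))}.
\]
Then $f_x\geq\delta$ and $|f_x(1)-f_x(0)|\leq K\delta$. Define
\[
u_{x,t}(\xi)=\sum_{z}p_t(x,z)f_x(\xi(z)),\qquad U_t=\prod_{x\in A}u_{x,t},\qquad \varphi(t)=\int U_t\,d\mu.
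\]
We claim that
\begin{equation}\label{eq:ends}
\varphi(0)\geq\frac{\mu(F)}{\pi_\alpha(F)},\qquad\lim_{t\to\infty}\varphi(t)=(1+\delta)^{|A|}.
\end{equation}
The first relation holds because $U_0\geq\one_F/\pi_\alpha(F)$. For the second, $u_{x,t}$ is uniformly bounded, has mean $1+\delta$, and has variance
\[
\big(f_x(1)-f_x(0)\big)^2\sum_y p_{2t}(0,y)\Cov_\mu\big(\xi(0),\xi(y)\big).
\]
This tends to $0$ by \eqref{eq:moments}, since $p_{2t}(0,y)\to0$ for each $y$.

It remains to bound how fast $\varphi$ can decrease. When $z$ copies $w$, the factor $u_{x,t}$ is multiplied by $1+a_x$, where
\[
a_x=a_x(z,w)=p_t(x,z)\,\frac{f_x(\xi(w))-f_x(\xi(z))}{u_{x,t}(\xi)},\qquad |a_x|\leq Kp_t(x,z).
\]
The equation $\partial_tp_t=p_t(D-I)$ says that $\sum_{z,w}D(z,w)\,a_x=\partial_tu_{x,t}/u_{x,t}$. Therefore
\begin{equation}\label{eq:difference}
\cL U_t-\partial_tU_t=U_t\sum_{z,w}D(z,w)\Big[\prod_{x\in A}(1+a_x)-1-\sum_{x\in A}a_x\Big].
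\end{equation}
By symmetry $\sum_{v\in A}p_t(v,z)\leq1$, so $\prod_{v\in A}(1+|a_v|)\leq e^K$. Every term in the expansion of the square bracket contains at least two factors, so the bracket is at most
\[
\sum_{x,y\in A,\;x\neq y}|a_x|\,|a_y|\prod_{v\in A}(1+|a_v|)\leq K^2e^K\sum_{x,y\in A,\;x\neq y}p_t(x,z)\,p_t(y,z).
\]
Summing over $w$ and then over $z$ in \eqref{eq:difference}, we obtain
\begin{equation}\label{eq:pointwise}
\cL U_t-\partial_tU_t\leq K^2e^K\,U_t\sum_{x,y\in A,\;x\neq y}p_{2t}(x,y).
\end{equation}

Stationarity gives $\int\cL U_t\,d\mu=0$. Indeed, this identity holds for the local functions $\xi\mapsto U_t(\xi\one_{B(r)})$. It passes to the limit $r\to\infty$ by dominated convergence, since $U_t$ is continuous and its oscillation in the coordinate $z$ is at most a constant times $\sum_{x\in A}p_t(x,z)$, which is summable in $z$. As $\partial_tU_t$ is bounded, integrating \eqref{eq:pointwise} against $\mu$ yields
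\[
-\frac{\varphi'(t)}{\varphi(t)}\leq K^2e^K\sum_{x,y\in A,\;x\neq y}p_{2t}(x,y).
\]
Now integrate over $t\in[0,\infty)$ and use \eqref{eq:ends} to get \eqref{eq:comparison}.
\end{proof}

\subsection{Renormalization scheme}

Define families $\cW_n$ of finite subsets of $\Z^d$ by $\cW_0=\{\{0\}\}$ and
\begin{equation}\label{eq:recursion}
\cW_n=\big\{\,W'\cup(y+W'')\;:\;W',W''\in\cW_{n-1},\ y\in S(8^n)\,\big\},\qquad n\geq1.
\end{equation}

\begin{lemma}\label{lem:sets}
There is $\Gamma=\Gamma(d)<\infty$ such that the following hold for all $n\geq0$.
\begin{enumerate}
\item[(i)] $|\cW_n|\leq\Gamma^{2^n}$.
\item[(ii)] If $\cC$ is $*$-connected, $\diam\cC\geq2\cdot8^n$ and $x\in\cC$, then $x+W\subseteq\cC$ for some $W\in\cW_n$.
\item[(iii)] Each $W\in\cW_n$ has $2^n$ points, and $|W\cap B(x,4\cdot8^j)|\leq2^j$ for all $x\in W$ and all integers $j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
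All three statements are trivial for $n=0$, and we argue by induction.

(i) From $|\cW_n|\leq|S(8^n)|\,|\cW_{n-1}|^2$ we get
\[
2^{-n}\log|\cW_n|\leq\sum_{j\geq1}2^{-j}\log|S(8^j)|=:\log\Gamma<\infty.
\]

(ii) Some point of $\cC$ is at distance at least $8^n$ from $x$. By $*$-connectedness, $x+y\in\cC$ for some $y\in S(8^n)$. Apply the induction hypothesis at $x$ and at $x+y$.

(iii) Members of $\cW_{n-1}$ lie within distance $8+\dots+8^{n-1}<8^n/7$ of the origin. Hence the two halves $W'$ and $y+W''$ in \eqref{eq:recursion} are at distance more than $\frac57\,8^n>4\cdot8^{n-1}$ from each other. In particular $|W|=2^n$, which settles the case $j\geq n$. If $j<n$, the ball meets only the half that contains $x$, and the induction hypothesis applies.
\end{proof}

Given $M\in\N$ and $E\in\cF_{B(M)}$, call $x\in\Z^d$ \emph{bad} if the shifted configuration $\xi(Mx+\cdot)$ belongs to $E$, and \emph{good} otherwise. This depends only on $\xi$ in the box $B(Mx,M)$. Let $\cC(x)$ be the $*$-connected component of $x$ in the set of bad sites, with $\cC(x)=\varnothing$ if $x$ is good. Put $\varepsilon_d=1/(2e^2\Gamma)$.

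\begin{proposition}\label{prop:rare}
Let $\alpha\in(0,1)$, $M\in\N$ and $E\in\cF_{B(M)}$ satisfy $\pi_\alpha(E)\leq\varepsilon_d$. There is $R_0=R_0(d,\alpha,M)$ such that, for all $R\geq R_0$,
\begin{equation}\label{eq:rare}
\mu_{\alpha,R}\big(\diam\cC(x)\geq2\cdot8^n\big)\leq2^{-2^n},\qquad x\in\Z^d,\ n\geq0.
\end{equation}
\end{proposition}

\begin{proof}
Let $b=|B(M)|$ and $R\geq2d$. Fix $W\in\cW_n$, let $A=\bigcup_{y\in W}B(My,M)$, and let $F\in\cF_A$ be the event that all sites of $W$ are bad. The boxes are disjoint by Lemma \ref{lem:sets}(iii) with $j=0$, so
\[
|A|=2^nb,\qquad\pi_\alpha(F)\leq\varepsilon_d^{2^n}.
\]

To bound the energy of $A$, take $y\in W$, $u\in B(My,M)$ and $r\geq1$. If $B(My',M)$ meets $B(u,r)$, then $|y-y'|\leq r+2\leq4r$. Lemma \ref{lem:sets}(iii), with the least $j\geq0$ such that $8^j\geq r$, therefore gives $|A\cap B(u,r)|\leq2b\,r^{1/3}$. Since $D^k(u,\cdot)$ vanishes outside $B(u,kR)$, Lemma \ref{lem:walk} yields
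\[
\sum_{v\in A\setminus\{u\}}g_R(u,v)\leq\sum_{k\geq1}2b\,(kR)^{1/3}\cdot C_1R^{-d}k^{-d/2}= C_2\,b\,R^{1/3-d}.
\]
The series converges because $\frac d2-\frac13>1$. Summing over $u$, we get $\cE_R(A)\leq C_2b^2R^{1/3-d}\,2^n$.

Apply Lemma \ref{lem:comparison} with $\delta=1/b$, and choose $R_0\geq2d$ such that $K^2e^KC_2b^2R_0^{1/3-d}\leq1$. This choice does not depend on $n$ or $W$. For $R\geq R_0$, each of the two terms in the exponent of \eqref{eq:comparison} is at most $2^n$, so
\[
\mu_{\alpha,R}(F)\leq(e^2\varepsilon_d)^{2^n}=(2\Gamma)^{-2^n}.
\]
By translation invariance, the same bound holds for the event that all sites of $x+W$ are bad. Parts (i) and (ii) of Lemma \ref{lem:sets} and a union bound over $W$ now give \eqref{eq:rare}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We apply Proposition \ref{prop:rare} with one choice of $E$ on each side of $p_c$.

\subsection{No percolation below $p_c$ for large $R$}

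Fix $\alpha\in(0,p_c)$. By sharpness of the phase transition of Bernoulli site percolation \cite{Me86,AB87} (see also \cite[Chapter 5]{Gr99}), there is $c>0$ such that
\begin{equation}\label{eq:sub}
\pi_\alpha\big(\text{an open nearest-neighbor path joins $0$ to }S(r)\big)\leq e^{-cr},\qquad r\in\N.
\end{equation}
For even $M$, let $E$ be the event that an open nearest-neighbor path in $B(M)$ joins $B(M/2)$ to $S(M)$. Then $\pi_\alpha(E)\leq|B(M)|e^{-cM/2}$, so we can fix $M$ with $\pi_\alpha(E)\leq\varepsilon_d$. For $R\geq R_0$, \eqref{eq:rare} shows that $\mu_{\alpha,R}$-almost surely every $\cC(x)$ is finite.

Suppose that $\gamma$ is an infinite self-avoiding open nearest-neighbor path. Round each coordinate of $\gamma(i)/M$ to the nearest integer, with ties rounded up, and call the result $x_i$. Then $\gamma(i)\in B(Mx_i,M/2)$ and $\gamma$ later leaves $B(Mx_i,M)$, so $x_i$ is bad. Since $|x_{i+1}-x_i|\leq1$ and $|x_i|\to\infty$, the set $\cC(x_0)$ is infinite. Hence $\mu_{\alpha,R}(\Perc)=0$ for $R\geq R_0$. As $\alpha<p_c$ was arbitrary,
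\begin{equation}\label{eq:liminf}
\liminf_{R\to\infty}\alpha_c(R)\geq p_c.
\end{equation}

\subsection{Percolation above $p_c$ for large $R$}

Fix $\alpha\in(p_c,1)$. Let $G_M$ be the event that $\xi|_{B(M)}$ has exactly one open nearest-neighbor cluster of diameter at least $M$, and that this \emph{large cluster} meets all $2d$ faces of $B(M)$. We use the local uniqueness theorem for supercritical Bernoulli percolation:
\begin{equation}\label{eq:super}
\lim_{M\to\infty}\pi_\alpha(G_M)=1.
\end{equation}
This is a consequence of the Grimmett--Marstrand theorem \cite{GM90}; see \cite{Pi96,DP96} and \cite[Theorem 7.61]{Gr99}. The last reference is written for bonds. The site version has the same proof and is the form used in \cite[Section 3.2]{RV17}. Fix $M$ such that $E=G_M^c$ satisfies $\pi_\alpha(E)\leq\varepsilon_d$, and let $R\geq R_0$.

If $x$ and $y$ are good nearest neighbors, the large cluster of $B(Mx,M)$ crosses that box in the direction $y-x$. It thus contains a path of diameter at least $M$ inside $B(Mx,M)\cap B(My,M)$, and this path belongs to the large cluster of $B(My,M)$. Consequently, an infinite nearest-neighbor cluster of good sites implies $\Perc$. We look for one in the plane $\Z^2\times\{0\}^{d-2}$.

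Let $e_1$ be the first coordinate vector. By \eqref{eq:rare},
\[
\sum_{k\geq2}\mu_{\alpha,R}\big(\diam\cC(ke_1)\geq k\big)\leq\sum_{n\geq0}2\cdot8^{n+1}\cdot2^{-2^n}<\infty.
\]
So almost surely there is $k_0$ such that $\diam\cC(ke_1)<k$ for all $k>k_0$. Suppose that all nearest-neighbor clusters of good sites in the plane are finite. This remains true if we declare every site of the square $[-k_0,k_0]^2$ to be good. By planar duality \cite[Chapter 2]{Ke82}, the finite good cluster containing the square is then surrounded by a $*$-connected circuit of bad sites. The circuit meets the negative first axis, and it also contains a point $ke_1$ with $k>k_0$. Thus $\diam\cC(ke_1)\geq k$, a contradiction.

Hence $\mu_{\alpha,R}(\Perc)=1$ for $R\geq R_0$. As $\alpha>p_c$ was arbitrary, $\limsup_{R\to\infty}\alpha_c(R)\leq p_c$. Together with \eqref{eq:liminf}, this proves Theorem \ref{thm:main}. \qed

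\end{document}
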